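\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Semigroup-fication with optimal time lag]{Semigroup-fication of
holomorphic self-maps of the unit disc with optimal time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every holomorphic self-map $f$ of the unit disc without fixed points,
univalent or not, we attach an explicit continuous semigroup $(\phi_t)$ of
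the whole disc. It has the same Denjoy-Wolff point $\tau$, the same type and
the same boundary regular fixed points as $f$, and every orbit of $f$ is
asymptotic to one of its trajectories in the hyperbolic distance. The time
lag between the two is constant if $f$ is hyperbolic. If $f$ is parabolic,
the lag is at most $\frac12\log n+O(1)$ and
$(\tau-f^{\circ n}(z))/(\tau-\phi_n(w))\to1$. We show that, in general, no
choice of the semigroup lowers the constant $\frac12$. As applications, we
characterize non-tangential convergence without univalence, and we prove the
sharp estimate $|f^{\circ n}(z)-\tau|=O(n^{-1/2})$ for all such $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic dynamics in the unit disc $\D$ has grown along two parallel
lines, the iteration of a single map and the theory of continuous
semigroups. Accounts of both can be found in \cite{Abate,BCD}. Trajectories
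of semigroups are much better understood than discrete orbits, so it is
natural to ask how closely the former can imitate the latter.

Let $f:\D\to\D$ be holomorphic and {\sl non-elliptic}, that is, without
fixed points. Its iterates $f^{\circ n}$ converge to the {\sl Denjoy-Wolff
point} $\tau\in\partial\D$, where $f$ has an angular derivative
$\alpha\in(0,1]$, the {\sl dilation coefficient}. Following the
linearization theory of Valiron, Pommerenke, Baker and Cowen
\cite{Va,Po,BaPo,Co}, one distinguishes three {\sl types}. The map is
{\sl hyperbolic} if $\alpha<1$. If $\alpha=1$, it is {\sl parabolic of zero
hyperbolic step} when the hyperbolic distances
$k_\D(f^{\circ n}(z),f^{\circ(n+1)}(z))$ tend to $0$, and {\sl parabolic of
positive hyperbolic step} otherwise.

For univalent $f$, Bracci and Roth \cite{BR} constructed a semigroup in
$\D$, the {\sl semigroup-fication} of $f$, by shrinking the Koenigs domain.
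It has the type and the dilation coefficient of $f$, and as many boundary
regular fixed points of each multiplier. It converges non-tangentially along
the same sequences of integer times as $f$. Christodoulou and Zarvalis
\cite{CZ} extended the construction to non-univalent maps. They embed the
restriction of $f$ to a suitable invariant subdomain into a semigroup of
that subdomain, and derive results on slopes and rates of convergence.

In this paper we approximate the orbits themselves, with an error tending to
zero, by a semigroup of the whole disc. The construction does not use the
Koenigs domain of $f$. Let $T(z):=i(\tau+z)/(\tau-z)$, which maps $\D$ onto
the upper half-plane $\U$, and set
\[
F:=T\circ f\circ T^{-1},\qquad q(\zeta):=\zeta\log\frac{F(\zeta)}{\zeta},
\]
with the principal logarithm. We will see that $\Im q>0$, so the vector
field $q$ generates a semigroup $(\psi_t)$ in $\U$. We call
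$\phi_t:=T^{-1}\circ\psi_t\circ T$ the {\sl logarithmic semigroup-fication}
of $f$. As in \cite{BR}, $\Fix_A(f)$ denotes the set of
$\sigma\in\partial\D$ at which $f$ has angular limit $\sigma$ and angular
derivative $A$. Our main result reads as follows.

\begin{theorem}\label{Thm:main}
Let $f:\D\to\D$ be holomorphic and non-elliptic, with Denjoy-Wolff point
$\tau$, and let $(\phi_t)$ be its logarithmic semigroup-fication.
\begin{enumerate}
\item The maps $f$ and $\phi_1$ have the same Denjoy-Wolff point, dilation
coefficient and type.
\item They have the same boundary regular fixed points. For $A>1$,
\[
\Fix_A(f)\setminus\{-\tau\}=\Fix_{e^{A-1}}(\phi_1)\setminus\{-\tau\},
\]
and $-\tau\in\Fix_A(f)$ if and only if $-\tau\in\Fix_A(\phi_1)$.
\item If $f$ is hyperbolic, then for every $z\in\D$ there are $w\in\D$ and
$N\in\N$ such that $k_\D(f^{\circ(n+N)}(z),\phi_n(w))\to0$.
\item If $f$ is parabolic, then for every $z\in\D$ there are $w\in\D$, $C>0$
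and times $t_n\ge0$ with $t_{n+1}-t_n\to1$ such that
\[
k_\D(f^{\circ n}(z),\phi_{t_n}(w))\to0,\qquad
n\le t_n\le n+\tfrac12\log n+C\quad\text{for large }n,
\]
and
\begin{equation}\label{Eq:ratio}
\lim_{n\to\infty}\frac{\tau-f^{\circ n}(z)}{\tau-\phi_n(w)}=1.
\end{equation}
If the hyperbolic step is zero, every $w\in\D$ will do.
\item In the situation of {\rm(4)}, $k_\D(f^{\circ n}(z),\phi_n(w))\to0$
along every subsequence on which $f^{\circ n}(z)$ converges
non-tangentially. The same holds along the full sequence if
$k_\D(f^{\circ n}(z),f^{\circ(n+1)}(z))=o(1/\log n)$.
\end{enumerate}
\end{theorem}

By \eqref{Eq:ratio}, the orbit and the trajectory have the same rate of
convergence, and the same slope along every subsequence. Even for univalent
maps this is stronger than the equivalence of non-tangential convergence in
\cite[Theorem~1.1(5)]{BR}. In (2) the fixed points themselves are preserved
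while their multipliers change. Without univalence some change is
unavoidable (Remark~\ref{Rem:mult}).

One would like to have $t_n=n$ in (4), perhaps with a better semigroup. This
is impossible, even if we only ask for a bounded distance. In fact, the lag
in Theorem~\ref{Thm:main} is optimal, including the constant.

\begin{theorem}\label{Thm:sharp}
There are parabolic self-maps $f$ of $\D$, one of positive and one of zero
hyperbolic step, with the following property. If $(\tilde\phi_t)$ is any
continuous semigroup in $\D$, and $z,w\in\D$ and $t_n\ge0$ satisfy
$\sup_n k_\D(f^{\circ n}(z),\tilde\phi_{t_n}(w))<+\infty$, then
\[
\limsup_{n\to\infty}\frac{|t_n-n|}{\log n}\ge\frac12 .
\]
\end{theorem}

These two maps have infinite valence. We do not know whether, for univalent
$f$, the lag can always be removed by choosing another semigroup.

Theorem~\ref{Thm:main} carries results on semigroups over to iteration. We
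give two instances. For a domain $\Omega\subsetneq\C$, $a\in\Omega$ and
$t>0$, let
\[
\delta^\pm_{\Omega,a}(t):=\min\big\{t,\ \inf\{|\zeta-a-it|:
\zeta\notin\Omega,\ \pm\Re(\zeta-a)\ge0\}\big\}.
\]

\begin{corollary}\label{Cor:appl}
Let $f:\D\to\D$ be holomorphic and non-elliptic, with Denjoy-Wolff point
$\tau$, and let $z\in\D$.
\begin{enumerate}
\item Let $\Omega^*$ be the image of $\U$ under a primitive of $i/q$, let
$a\in\Omega^*$ and let $n_k\to\infty$. Then $f^{\circ n_k}(z)$ converges to
$\tau$ non-tangentially if and only if
\[
0<\liminf_{k\to\infty}
\frac{\delta^+_{\Omega^*,a}(n_k)}{\delta^-_{\Omega^*,a}(n_k)}
\le\limsup_{k\to\infty}
\frac{\delta^+_{\Omega^*,a}(n_k)}{\delta^-_{\Omega^*,a}(n_k)}<+\infty .
\]
\item There is $C>0$ such that, for all $n\ge1$,
\[
|f^{\circ n}(z)-\tau|\le\frac{C}{\sqrt n},\qquad
k_\D(z,f^{\circ n}(z))\ge\frac14\log n-C .
\]
\end{enumerate}
\end{corollary}

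Statement (1) is due to Bracci, Contreras, D\'iaz-Madrigal, Gaussier and
Zimmer \cite{BCDGZ} for semigroups, and to Bracci and Roth
\cite[Theorem~1.2]{BR} for univalent maps, in both cases with the Koenigs
domain in place of $\Omega^*$. Statement (2) is due to Betsakos \cite{Be}
for semigroups, and $F(\zeta)=\sqrt{\zeta^2-1}$ shows that it is sharp. For
maps whose Koenigs domain is not $\C$, Christodoulou and Zarvalis \cite{CZ}
proved $|f^{\circ n}(z)-\tau|\le n^{-1/4+o(1)}$ and the second estimate with
$1/(4+\eps)$ in place of $1/4$. They improved the Euclidean bound when the
convergence is non-tangential or the boundary of the Koenigs domain has
positive capacity. None of these hypotheses is needed here.

The idea of the proof is that, in the coordinate $\log\zeta$, the map $F$ is
one step of Euler's method for $q$. The first correction to that method is
classical in numerical analysis (see \cite[Chapter~IX]{HLW}), and it
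produces the lag. The main work is to show that the remaining errors have a
convergent sum along every orbit, with no regularity at $\tau$.

Sections~\ref{Sec:Pick}--\ref{Sec:semi} contain the tools we need from
hyperbolic geometry, iteration and semigroup theory. The generator $q$ is
studied in Section~\ref{Sec:gen}. Section~\ref{Sec:vert} gives the estimate
which handles tangential orbits, and Section~\ref{Sec:Abel} the basic
asymptotic formula (Theorem~\ref{Thm:Abel}). The maps of
Theorem~\ref{Thm:sharp} are built in Section~\ref{Sec:ex}. The results above
are proved in Section~\ref{Sec:proofs}.

\section{Hyperbolic geometry and Pick functions}\label{Sec:Pick}

From now on we work in $\U$ and write $z=x+iy$. Let $k$ be the distance of
the metric $|dz|/(2y)$, and $B(z,R)$ the hyperbolic disc with center $z$ and
radius $R$. Recall that
\begin{equation}\label{Eq:sinh}
2\sinh k(z,w)=|z-w|/\sqrt{\Im z\,\Im w}.
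\end{equation}
The letter $C$ denotes positive constants which may change from line to
line. They may depend on the maps and orbits under consideration, but not on
the index along the orbit. We write $A\asymp B$ if $A/C\le B\le CA$.

A {\sl Pick function} is a holomorphic function $g\not\equiv0$ on $\U$ with
$\Im g\ge0$. It has no zeros, and $-1/g$ is again a Pick function. We set
\[
\eps_g(z):=|g(z)|/y .
\]
Integrating the Schwarz-Pick inequality $|g'(z)|\le\Im g(z)/y$, and using
Harnack's inequality, we get the following facts. We often use them without
mention.

\begin{lemma}\label{Lem:Harnack}
Let $g$ be a Pick function and let $u\ge0$ be harmonic in $\U$.
\begin{enumerate}
\item If $k(z,w)\le R$, then $|g(w)|\le e^{2R}|g(z)|$,
$\eps_g(w)\le e^{4R}\eps_g(z)$ and $u(w)\le e^{2R}u(z)$.
\item As functions of $y$, $\eps_g(x+iy)$ is non-increasing and
$y^2\eps_g(x+iy)$ is non-decreasing.
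\end{enumerate}
\end{lemma}

Every Pick function has a Nevanlinna representation and an exponential
representation (see \cite{AD}):
\begin{align}
g(z)&=a_1z+a_0+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\nu(t),
\label{Eq:Nev}\\
\log g(z)&=c_0+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi_g(t)\,dt .
\label{Eq:exp}
\end{align}
Here $a_1\ge0$, $a_0,c_0\in\R$, $\nu$ is a positive measure with
$\int(1+t^2)^{-1}d\nu<+\infty$, and $0\le\xi_g\le1$. In particular,
$\arg g(z)=\int y|t-z|^{-2}\xi_g(t)\,dt$.

Finally, let $H$ be univalent in $\U$. By Koebe's theorem,
\begin{equation}\label{Eq:Koebe}
\tfrac12y|H'(z)|\le\dist(H(z),\partial H(\U))\le2y|H'(z)| .
\end{equation}
The Gehring-Hayman theorem \cite[Theorem~4.20]{PoBook} says that
$\int|H'||dz|$ over a geodesic segment is at most an absolute constant times
the same integral over any curve in $\U$ with the same endpoints.

\section{Iteration in the half-plane}\label{Sec:iter}

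Let $F:\U\to\U$ be holomorphic and non-elliptic, with Denjoy-Wolff point
$\infty$. Put $\lambda:=\angle\lim_{z\to\infty}F(z)/z=1/\alpha\ge1$. Julia's
lemma gives $\Im F(z)\ge\lambda y$, so
\[
p(z):=F(z)-z
\]
is a Pick function. Since $y\le\Im F(z)\le y(1+\eps_p(z))$, \eqref{Eq:sinh}
yields
\begin{equation}\label{Eq:step}
\frac{\eps_p(z)}{\sqrt{1+\eps_p(z)}}\le2\sinh k(z,F(z))\le\eps_p(z).
\end{equation}
The middle term does not increase along orbits. Hence
\begin{equation}\label{Eq:bounded}
\eps_p(F^{\circ n}(z))\le\eps_p(z)(1+\eps_p(z)),\qquad z\in\U,\ n\in\N .
\end{equation}

We fix an orbit $z_n=x_n+iy_n=F^{\circ n}(z_0)$. The Euclidean segment
$I_n:=[z_n,z_{n+1}]$ has hyperbolic length at most $\eps_p(z_n)/2\le C$. If
$\lambda>1$, then $|z_n-z_0|\le C\sum_{j<n}y_j\le Cy_n$, so the orbit is
non-tangential. In the parabolic case we rely on the following result.

\begin{theorem}[\cite{Po,BaPo}]\label{Thm:Pom}
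If $\lambda=1$, then $p(z_n)/y_n$ converges to a real number $b$, which is
$0$ exactly when $F$ has zero hyperbolic step. The functions
$(F^{\circ n}-z_n)/p(z_n)$ converge locally uniformly to a function $h$ with
$h\circ F=h+1$.
\end{theorem}

Note that $h(z_n)=n$. We also need estimates for $h'$.

\begin{lemma}\label{Lem:h}
Let $\lambda=1$.
\begin{enumerate}
\item There is $\eps_0>0$ such that $|h'(z)p(z)-1|\le C\eps_p(z)$ whenever
$\eps_p(z)\le\eps_0$.
\item For every $R>0$, $\sup_{B(z_n,R)}|h'p-1|\to0$.
\item $\sup_{I_n}|p/p(z_n)-1|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eps_0$ is small, \eqref{Eq:bounded} gives $|p'|\le\eps_p<1$ on each
disc $B(F^{\circ n}(z),1)$. These discs are convex, so $F$ is injective on
each of them, and it maps each into the next. By Hurwitz's theorem, $h$ is
injective on $B(z,1)$, which contains the Euclidean disc with center $z$ and
radius $y/2$. The distortion theorem now gives
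\[
1=h(z+p(z))-h(z)=h'(z)p(z)\big(1+O(\eps_p(z))\big).
\]

(2) If $b=0$, this follows from (1). Let $b\ne0$. Then
$g:=bh+i=\lim(F^{\circ n}-x_n)/y_n$ is a non-constant self-map of $\U$. The
self-maps $g_n(\zeta):=g(x_n+y_n\zeta)-nb$ fix $i$ and satisfy
$g_n\circ((F^{\circ n}-x_n)/y_n)=g$. Thus every limit of $\{g_n\}$ is the
identity, and $by_nh'(x_n+y_n\zeta)\to1$ locally uniformly. The Pick
functions $p(x_n+y_n\zeta)/y_n$ tend to $b\in\R$ at $\zeta=i$, hence locally
uniformly. The claim follows.

(3) On $I_n$ we have $|p'|\le C\,\Im p(z_n)/y_n\to0$, and $I_n$ has
Euclidean length $|p(z_n)|$.
\end{proof}

\section{Continuous semigroups and their Koenigs functions}\label{Sec:semi}

The following facts can be found in \cite{BCD}. By the theorem of Berkson
and Porta \cite{BP}, the non-elliptic continuous semigroups $(\psi_t)$ in
$\U$ with Denjoy-Wolff point $\infty$ are exactly the flows
$\partial_t\psi_t=g\circ\psi_t$ of Pick functions $g$. Any primitive $H$ of
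$1/g$ is univalent and satisfies $H\circ\psi_t=H+t$. Thus $iH$ is the
Koenigs function in the normalization of \cite{BR}. Moreover:
\begin{itemize}
\item[(a)] $\angle\lim_{z\to\infty}\psi_1(z)/z=e^{a}$, where
$a=\lim_{y\to+\infty}g(iy)/(iy)$. If $a=0$, the hyperbolic step is zero if
and only if $\bigcup_{t\ge0}(H(\U)-t)=\C$.
\item[(b)] A point $\sigma\in\R$ is a boundary regular fixed point of
$\psi_1$ with multiplier $e^\beta$, $\beta\in\R$, if and only if
$\angle\lim_{z\to\sigma}g(z)/(z-\sigma)=\beta$ (see \cite{CDP}).
\item[(c)] The hyperbolic speed of $t\mapsto\psi_t(w)$ is
$\frac12\eps_g(\psi_t(w))$. It is non-increasing in $t$, by the Schwarz-Pick
lemma.
\end{itemize}

The next lemma is used only for Theorem~\ref{Thm:sharp}. The convexity in
its last part is the obstruction to removing the lag.

\begin{lemma}\label{Lem:convex}
Let $g$ and $H$ be as above, put $\varrho:=1/\eps_g$, and let $\nu$ be the
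measure in the representation \eqref{Eq:Nev} of the Pick function $-H'$. For
$X>0$ let
\[
H_0(z):=H(z)-\int_{(0,X]}\log(z-t)\,d\nu(t).
\]
\begin{enumerate}
\item For $x>0$ we have $\nu((0,x])\le C(1+\varrho(z)+|\Im H(z)|)$, with $C$
independent of $z=x+iy$.
\item $H_0$ extends holomorphically across $(0,X)$, and
$|\Re H_0(z)-\Re H_0(x)|\le\varrho(z)$ for $0<y\le x\le X/2$.
\item For $\Lambda>1$, $\Lambda\Re H_0(x)-\Re H_0(\Lambda x)$ is a convex
function of $\log x$ for $0<x<X/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking imaginary parts in the representation of $-H'$, we get
\begin{equation}\label{Eq:rho}
a_1y^2+\int\frac{y^2}{|z-t|^2}\,d\nu(t)\le y|H'(z)|=\varrho(z).
\end{equation}

(1) Put $\Theta(\vartheta):=\vartheta-\sin\vartheta\cos\vartheta$.
Integrating the representation from $i$ to $z$, we find
\[
\Im H(z)-y\,\Re H'(z)=\text{const}
+\int\big[\Theta(\arg(z-t))-\Theta(\arg(i-t))\big]d\nu(t).
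\]
Now $|\Theta(\arg(z-t))-\pi\mathbf 1_{\{t>x\}}|\le Cy^2/|z-t|^2$. By
\eqref{Eq:rho}, the integral equals
$-\pi\nu((0,x])+O(\varrho(z)+\varrho(i))$, and (1) follows.

(2) The function $-H_0'$ has the form \eqref{Eq:Nev}, with the same $a_1$
and with the restriction $\nu_0$ of $\nu$ to $\R\setminus(0,X]$. This gives
the extension. On the support of $\nu_0$ we have $|t-x|\ge y$, so
\eqref{Eq:rho} yields $|\Im H_0'(x+i\eta)|\le2\eta\varrho(z)/y^2$ for
$0<\eta\le y$. It remains to integrate in $\eta$.

(3) The derivative of the function with respect to $\log x$ is
\[
\Lambda(\Lambda-1)\Big(a_1x^2
+\int\frac{x^2}{(x-t)(\Lambda x-t)}\,d\nu_0(t)\Big).
\]
The integrand is non-decreasing in $x$ both for $t\le0$ and for
$t>\Lambda x$.
\end{proof}

\section{The logarithmic generator and boundary regular fixed points}
\label{Sec:gen}

Let $F$ be as in Section~\ref{Sec:iter}, and put
\[
v(z):=\log F(z)-\log z,\qquad q(z):=zv(z),
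\]
so that $p=z(e^v-1)$. We have
\[
q(z)=\int_0^1\frac{zp(z)}{z+sp(z)}\,ds=\int_0^1\frac{ds}{1/p(z)+s/z}.
\]
The last denominator has negative imaginary part for $s>0$. Hence $q$ is a
Pick function. From now on $(\psi_t)$ is its flow, $H$ is a primitive of
$1/q$, and $\Omega:=H(\U)$.

Since $|z+sp|\ge y$, we have $|z|/|z+sp|\le1+\eps_p$. Together with
$|e^v-1|\le|v|e^{|v|}$, this gives
\begin{equation}\label{Eq:pq}
|v|\le\eps_q,\qquad \eps_q\le\eps_p(1+\eps_p),\qquad
\eps_p\le\eps_qe^{\eps_q}.
\end{equation}
So $|p|\asymp|q|$ on any set where $\eps_p$ is bounded.

\begin{proposition}\label{Prop:BRFP}
We have $\angle\lim_{z\to\infty}\psi_1(z)/z=\lambda$. A point $\sigma\in\R$
is a boundary regular fixed point of $F$ with multiplier $A$ if and only if
it is one of $\psi_1$, with multiplier $e^{A-1}$ for $\sigma\ne0$ and with
multiplier $A$ for $\sigma=0$.
\end{proposition}

\begin{proof}
We use (a) and (b) of Section~\ref{Sec:semi}. The first claim holds because
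$v(iy)\to\log\lambda$. Let $\sigma\ne0$. If one of $p/(z-\sigma)$ and
$q/(z-\sigma)$ has angular limit $A-1$ at $\sigma$, then $v\to0$ and
$p/q\to1$ non-tangentially, so the other has the same limit. At $\sigma=0$,
$F(z)/z$ has angular limit $A$ exactly when $q(z)/z=v(z)$ has angular limit
$\log A$.
\end{proof}

\begin{remark}\label{Rem:mult}
The multipliers $A_j$ of the boundary regular fixed points in $\R$ of a
univalent hyperbolic map satisfy $\sum1/\log A_j\le1/\log\lambda$
\cite{CoPo}. The map $F(z)=2z-1/z$ has $\lambda=2$ and fixes $\pm1$ with
multiplier $3$. Since $2/\log3>1/\log2$, the time one map of a semigroup
cannot have these multipliers.
\end{remark}

Let $\ell:=\log q-\log z$, the principal logarithm of $v$. It has a
representation \eqref{Eq:exp} with density $\xi_q-\mathbf 1_{(-\infty,0)}$.
This density has the sign of $t$, which is the reason for working in the
coordinate $\log z$. Put
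\[
\omega:=|\xi_q-\mathbf 1_{(-\infty,0)}|,\qquad
W(z):=\int_\R\frac{y\,\omega(t)}{|t-z|^2}\,dt .
\]
The function $W$ is harmonic and non-negative, and
\begin{equation}\label{Eq:ell}
|\Im\ell|\le W\le\pi,\qquad|\ell'|\le W/y,\qquad|\ell''|\le2W/y^2 .
\end{equation}

\begin{lemma}\label{Lem:axis}
$\displaystyle\int_1^\infty\eps_q(iy)W(iy)\,\frac{dy}y<+\infty$.
\end{lemma}

\begin{proof}
Let $d(y):=\eps_q(iy)^{1/4}=|v(iy)|^{1/4}$. By Lemma~\ref{Lem:Harnack},
$d(y)$ is non-increasing and $y^{1/2}d(y)$ is non-decreasing.
Differentiating the representation of $\Re\ell(iy)$ gives
\[
-4d'(y)=d(y)\int_\R\frac{2y|t|\,\omega(t)}{(t^2+y^2)^2}\,dt .
\]
For $|t|\ge2$, the bound $d(y)\le d(|t|)\max\{1,(|t|/y)^{1/2}\}$ shows that
\[
\int_1^\infty\frac{d(y)}{t^2+y^2}\,dy\le C\,\frac{d(|t|)}{|t|}
\le C\int_{|t|/2}^{|t|}\frac{2y|t|\,d(y)}{(t^2+y^2)^2}\,dy .
\]
For $|t|<2$ the left-hand side is at most $d(1)$. Multiplying by $\omega(t)$
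and integrating in $t$, we obtain
\[
\int_1^\infty d(y)W(iy)\frac{dy}y\le C-C\int_1^\infty d'(y)\,dy<+\infty .
\]
Finally, $\eps_q(iy)\le d(1)^3d(y)$ for $y\ge1$.
\end{proof}

\section{Vertical segments above a parabolic orbit}\label{Sec:vert}

In this section $\lambda=1$, and $r_n:=\max\{|x_n|,y_n\}\asymp|z_n|$. A Pick
function may grow linearly along a vertical segment. The next proposition
shows that $p$ does not grow on the segments rising from an orbit.

\begin{proposition}\label{Prop:vertical}
We have $|p(x_n+is)|\le C|p(z_n)|$ for all $n$ and all $y_n\le s\le r_n$.
\end{proposition}

\begin{proof}
There is nothing to prove when $|x_n|\le y_n$. By the symmetry
$z\mapsto-\bar z$, it is enough to treat the indices with $x_n>y_n$. Let
\[
\Xi(x):=\int_0^x\xi_p(t)\,dt,\qquad
S(x+iy):=\frac12\int_{-1}^1\Xi(x+ty)\,dt .
\]
The function $S$ is of class $C^1$ in $\U$. It satisfies
$|S(z)-\Xi(x)|\le y$, $|\partial_yS|\le1$ and
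\[
0\le\partial_xS(z)\le\int_\R\frac{\xi_p(x+ty)}{1+t^2}\,dt=\arg p(z).
\]
By Harnack's inequality, $\arg p\le C\arg p(z_j)$ on $I_j$. Since
$\vartheta\le\tan\vartheta$ on $[0,\pi/2)$, it follows that
\[
S(z_{j+1})-S(z_j)\le C\max\{\Re p(z_j),0\}\arg p(z_j)+\Im p(z_j)
\le C(y_{j+1}-y_j).
\]
Summing over $j<n$ and using $y_n\ge y_0$, we get $\Xi(x_n)\le Cy_n$.

Write $x=x_n$ and $y=y_n$, and let $y\le s\le x$. By \eqref{Eq:exp},
\[
\log\frac{|p(x+is)|}{|p(x+iy)|}
=\int_\R\frac{(x-t)(s^2-y^2)}{((x-t)^2+s^2)((x-t)^2+y^2)}\,\xi_p(t)\,dt .
\]
The kernel is non-positive for $t\ge x$, at most $1/(2y)$ for $0<t<x$, and
at most $s^2/(x-t)^3$ for $t\le0$. So the integral is at most
$\Xi(x)/(2y)+1/2\le C$.
\end{proof}

\begin{lemma}\label{Lem:v}
We have $v(z_n)\to0$, and $|v(z_n)|\ge1/(Cn)$ for $n\ge1$. If $b\ne0$, then
$W(z_n)\to0$. In all cases, $\eps_q(z_n)W(z_n)^{1/2}\to0$.
\end{lemma}

\begin{proof}
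If $b=0$, then $|v(z_n)|\le\eps_q(z_n)\to0$. If $b\neq0$, we may assume by
symmetry that $b>0$. Then $\arg p(z_n)\to0$, and therefore the argument of
$z_n=z_0+\sum_{j<n}p(z_j)$ tends to $0$. Hence
$|p(z_n)/z_n|=\eps_p(z_n)\sin\arg z_n\to0$. It follows that $v(z_n)\to0$,
$q(z_n)/p(z_n)\to1$ and $\arg q(z_n)\to0$. As
$\omega\le\xi_q+\mathbf 1_{(-\infty,0)}$, we get
$W(z_n)\le\arg q(z_n)+\arg z_n\to0$.

It remains to prove the lower bound for large $n$. Since
$\int_{I_j}|H'||dz|\le C$ for all $j$, the Gehring-Hayman theorem gives
$|H-H(z_0)|\le Cn$ on the geodesic from $z_0$ to $z_n$. By \eqref{Eq:Koebe},
$1/\eps_q\le Cn$ on this geodesic.

The geodesic passes within bounded hyperbolic distance of $x_n+ir_n$. This
is clear if $r_n=y_n$. Otherwise, take its point with real part
$(x_0+x_n)/2$, whose imaginary part has square
$(y_0^2+y_n^2)/2+(x_n-x_0)^2/4\asymp r_n^2$. Using \eqref{Eq:pq} and
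Proposition~\ref{Prop:vertical}, we conclude that
\[
\frac1{Cn}\le\eps_q(x_n+ir_n)\le C\,\frac{|p(z_n)|}{r_n}\le C|v(z_n)|.
\qedhere
\]
\end{proof}

\section{An approximate solution of Abel's equation}\label{Sec:Abel}

We return to an arbitrary $\lambda\ge1$ and define
\[
\Phi:=H+\tfrac12\ell,\qquad E:=\Phi\circ F-\Phi-1 .
\]

\begin{lemma}\label{Lem:local}
For every $K>0$ there is $C_K$ such that $|E(z)|\le C_K\eps_q(z)^2W(z)$
whenever $\eps_q(z)\le K$.
\end{lemma}

\begin{proof}
The curve $\gamma(s):=ze^{sv(z)}$, $0\le s\le1$, joins $z$ to $F(z)$ in
$\U$. Since $\log\sin$ is concave on $(0,\pi)$, we have
$\Im\gamma(s)\ge y^{1-s}(\Im F(z))^s\ge y$. Also,
\[
|\gamma'|\le e^Ky\,\eps_q(z),\qquad|\gamma''|\le e^Ky\,\eps_q(z)^2 .
\]
In particular, the hyperbolic length of $\gamma$ is bounded in terms of $K$.
Put $\beta(s):=\ell(\gamma(s))-\ell(z)$. By \eqref{Eq:ell} and Harnack's
inequality,
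\[
|\beta'|\le C_K\eps_q(z)W(z),\qquad|\beta''|\le C_K\eps_q(z)^2W(z).
\]
Now $(H\circ\gamma)'=v(z)/v(\gamma)=e^{-\beta}$, so that
\[
E(z)=\int_0^1e^{-\beta}ds-1+\frac{\beta(1)}2
=\int_0^1(e^{-\beta}-1+\beta)\,ds+\frac12\int_0^1s(1-s)\beta''\,ds .
\]
Both terms on the right satisfy the required bound, because $W\le\pi$.
\end{proof}

The bounds of Lemma~\ref{Lem:local} need not be summable along a tangential
orbit. We therefore replace the sum of the errors by the integral of a
holomorphic form, and move the path of integration to the imaginary axis.

\begin{theorem}\label{Thm:Abel}
For every orbit $\{z_n\}$ of $F$, the sequence $\Phi(z_n)-n$ converges.
\end{theorem}

\begin{proof}
If $\lambda>1$, then $k(z_n,iy_n)\le C$, and Lemma~\ref{Lem:local} gives
\[
|E(z_n)|\le C\int_{y_n}^{\lambda y_n}\eps_q(iy)W(iy)\frac{dy}y .
\]
Since $y_{n+1}\ge\lambda y_n$, the series $\sum E(z_n)$ converges by
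Lemma~\ref{Lem:axis}, as required.

Let $\lambda=1$, and let $h$ be given by Theorem~\ref{Thm:Pom}. Consider the
holomorphic function
\[
M(z):=\int_z^{F(z)}\Phi(\zeta)h'(\zeta)\,d\zeta .
\]

(i) We first show that $M(z_n)-\Phi(z_n)\to1/2$. We have
\[
\Phi'p=\frac{e^v-1}v+\frac12\ell'p,\qquad|\ell'p|\le\eps_pW .
\]
By Lemmas~\ref{Lem:v} and~\ref{Lem:h}, both $p(z_n)\Phi'$ and $p(z_n)h'$
tend to $1$ uniformly on $I_n$. As $\int_{I_n}dh=1$, it follows that
\[
M(z_n)-\Phi(z_n)=\int_{I_n}(\Phi-\Phi(z_n))\,dh\to\int_0^1s\,ds=\frac12 .
\]

(ii) From $h\circ F=h+1$ we get $M'=(1+E)h'$. Since $\eps_p(iy)\to0$, we can
fix $y_*\ge1$ with $\eps_p(iy_*)\le\eps_0$. For large $n$, let $\Gamma_n$ be
the polygonal path with vertices
\[
iy_*,\qquad ir_n,\qquad x_n+ir_n,\qquad z_n .
\]
Then
\[
M(z_n)-n=M(iy_*)-h(iy_*)+\int_{\Gamma_n}Eh'\,dz .
\]
By (i), it is enough to prove that the last integral converges as
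$n\to\infty$.

(iii) We claim that $\eps_p$ and $|h'p|$ are bounded on $\Gamma_n$,
uniformly in $n$. On the first side, $\eps_p\le\eps_0$. The second side has
hyperbolic length at most $1/2$, so $\eps_p\le C\eps_p(ir_n)\to0$ there.
Lemma~\ref{Lem:h}(1) applies to both. On the third side,
Proposition~\ref{Prop:vertical} gives
\begin{equation}\label{Eq:decay}
\eps_p(x_n+is)\le C\eps_p(z_n)\,y_n/s,\qquad y_n\le s\le r_n .
\end{equation}
So there is $A>1$, independent of $n$, such that Lemma~\ref{Lem:h}(1)
applies for $s\ge Ay_n$. For $s\le Ay_n$ we use Lemma~\ref{Lem:h}(2). This
proves the claim. By Lemma~\ref{Lem:local} and \eqref{Eq:pq}, we obtain
\[
|Eh'|\le C\eps_q^2W/|p|\le C\eps_qW/y\qquad\text{on }\Gamma_n .
\]

(iv) The integral over the first side converges by Lemma~\ref{Lem:axis}. The
integral over the second side is $O(\eps_q(ir_n))$, which tends to $0$. On
the third side,
\[
W(x_n+is)\le\min\{\pi,W(z_n)s/y_n\}\le(\pi W(z_n)s/y_n)^{1/2}.
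\]
By \eqref{Eq:decay}, the integral over that side is bounded by
\[
C\eps_q(z_n)W(z_n)^{1/2}\int_{y_n}^\infty
\Big(\frac{y_n}s\Big)^{1/2}\frac{ds}s ,
\]
which tends to $0$ by Lemma~\ref{Lem:v}.
\end{proof}

\section{Two parabolic maps which force a lag}\label{Sec:ex}

Let $\kappa\in\{0,1\}$, $s_j:=2^{3^j}$ and $m_j:=e^{s_j}$. In this section
$F(z)=z+p(z)$, where
\begin{equation}\label{Eq:example}
\frac1{p(z)}=\sum_{j=1}^\infty
\Big(\frac{m_j}{z+m_j^2}+\frac\kappa{z-m_j^2}\Big).
\end{equation}
The series converges, $\Im p>0$, and $y/|p(iy)|\to\infty$. Hence $F$ is
parabolic with Denjoy-Wolff point $\infty$. A primitive of $1/p$ is
\[
G(z):=\sum_{j=1}^\infty
\big(m_j\log(1+z/m_j^2)+\kappa\log(1-z/m_j^2)\big).
\]
For a large index $j$ we abbreviate
\[
s:=s_j,\qquad\mu:=\sum_{l\le j}(m_l+\kappa)\asymp e^s,\qquad
L:=\mu\,m_{j+1}=\mu e^{s^3},
\]
and consider the half-annulus
\[
\mathcal A_j:=\{z\in\U:Le^{-2s^2}\le|z|\le Le^{2s^2}\}.
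\]
Constants are independent of $j$, and $o(\cdot)$ refers to $j\to\infty$.

Expand the first $j$ terms of the two series at $\infty$ and the other terms
at $0$. Uniformly on $\mathcal A_j$, we obtain
\begin{equation}\label{Eq:expand}
\begin{aligned}
z/p(z)&=\mu(1+z/L)+o(1),\\
G(z)&=\mu(\log z+z/L)-i\kappa\pi j+c_j'+o(1),
\end{aligned}
\end{equation}
where $c_j'\in\R$ and $|c'_j|\le2\mu s$. Indeed, the errors are at most
\[
C\Big(\frac{\mu m_j^2}{|z|}+\frac{|z|^2}{m_{j+1}^3}
+\frac{|z|}{m_{j+1}^2}\Big)\le Ce^{6s^2-s^3}.
\]
Thus $F$ looks like a dilation in the inner half of $\mathcal A_j$ and like
a translation in the outer half.

Fix an orbit $\{z_n\}$. Since $z_{n+1}/z_n\to1$ by Lemma~\ref{Lem:v}, the
orbit meets $\mathcal A_j$ for all large $j$.

\begin{lemma}\label{Lem:example}
The hyperbolic step of $F$ is positive for $\kappa=0$ and zero for
$\kappa=1$. For large $j$ there is $c_j\in\R$ such that every
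$z_n\in\mathcal A_j$ satisfies $\arg z_n\le Cj/\mu$, $1/\eps_q(z_n)\le Cj$
and, with $u=\log(x_n/L)$,
\begin{equation}\label{Eq:time}
\begin{aligned}
n&=c_j+\mu(u+e^u)+\tfrac12\min\{u,0\}+O(1),\\
\log n&\le2s+\max\{u,0\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $D:=H-G-\frac12\log z$, so that $\Phi=G+D+\frac12\log q$. Then
\[
zD'=\chi(v),\qquad\chi(v):=\frac1v-\frac1{e^v-1}-\frac12 .
\]
Near $0$ the function $\chi$ is holomorphic and real on the real axis, and
$\chi(0)=0$. So, where $v$ is small, $|\chi(v)|\le C|v|$ and
$|\Im\chi(v)|\le C|\Im v|\le C|v|W$.

On the imaginary axis this has three consequences. First, $\Im D(iy)$ is
bounded for $y\ge1$, by Lemma~\ref{Lem:axis}. Second, $D(iL)=O(\log L)$.
Third, $D(iy)-D(iL)=O(s^2/\mu)$ for $iy\in\mathcal A_j$, since
$|v(iy)|\le C/\mu$ there by \eqref{Eq:expand}.

On the polygonal path with vertices $z_n$, $x_n+ir_n$, $ir_n$, $i|z_n|$ we
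have $\int|dz/z|\le C$, and $|v|\le C|v(z_n)|$ by
Proposition~\ref{Prop:vertical}. Hence $D(z_n)-D(i|z_n|)\to0$.
Theorem~\ref{Thm:Abel} now gives, for $z_n\in\mathcal A_j$,
\begin{equation}\label{Eq:nG}
n=G(z_n)+\Re D(iL)+\tfrac12\log|p(z_n)|+O(1).
\end{equation}

By \eqref{Eq:expand}, the imaginary part of \eqref{Eq:nG} reads
\[
\mu(\arg z_n+y_n/L)=\kappa\pi j+O(1).
\]
In particular $\arg z_n\le Cj/\mu$. By \eqref{Eq:expand} again, the
left-hand side is therefore comparable to
$1/\eps_p(z_n)\asymp1/\eps_q(z_n)$. This proves the claims on $\eps_q(z_n)$
and on the hyperbolic step.

Finally, $\mu\log|z_n|=\mu\log x_n+O(j^2/\mu)$ and
$|p(z_n)|\asymp(L/\mu)\min\{e^u,1\}$. So the real part of \eqref{Eq:nG} is
the first line of \eqref{Eq:time}, with $|c_j|\le C\mu s^3$. The second line
follows from the first.
\end{proof}

\section{The proofs of Theorem~\ref{Thm:main}, Theorem~\ref{Thm:sharp} and
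Corollary~\ref{Cor:appl}}\label{Sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We work in $\U$, with $z_0=T(z)$. Proposition~\ref{Prop:BRFP} gives (2),
because $T(-\tau)=0$. It also gives (1), except for the hyperbolic step in
the parabolic case. By \eqref{Eq:Koebe}, \eqref{Eq:pq} and
\eqref{Eq:bounded},
\[
d_n:=\dist(H(z_n),\partial\Omega)\asymp1/\eps_p(z_n)\ge1/C .
\]
Comparing $\Omega$ with the disc of radius $d_n$ about $H(z_n)$, we see that
\begin{equation}\label{Eq:close}
|H(\zeta_n)-H(z_n)|=o(d_n)\quad\text{implies}\quad k(\zeta_n,z_n)\to0 .
\end{equation}

(i) Let $F$ be hyperbolic. Then $\ell(z_n)\to\log\log\lambda$, so
$H(z_n)-n$ has a limit $c$ by Theorem~\ref{Thm:Abel}. Since $d_n\ge1/C$,
there is $N$ with $c+N\in\Omega$. The point $w:=H^{-1}(c+N)$ satisfies
$H(\psi_n(w))-H(z_{n+N})\to0$, and (3) follows from \eqref{Eq:close}.

(ii) From now on let $F$ be parabolic. By Theorem~\ref{Thm:Abel}, there is
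$c\in\C$ such that
\[
H(z_n)=n+\frac12\log\frac1{|v(z_n)|}-\frac i2\,\Im\ell(z_n)+c+o(1).
\]
So $\Re H(z_n)\to+\infty$, while $\Im H(z_n)$ is bounded. Since
$\Omega+t\subseteq\Omega$ for $t\ge0$, it follows that
$\bigcup_{t\ge0}(\Omega-t)=\C$ if and only if $d_n\to\infty$, that is, if
and only if $b=0$. This completes the proof of (1).

If $b=0$, let $w\in\U$ be arbitrary. If $b\ne0$, then $\Im\ell(z_n)\to0$ by
Lemma~\ref{Lem:v}, so $\Im H(z_n)\to\Im c$. Since $d_n\ge1/C$, we can then
choose $w$ with $\Im H(w)=\Im c$. In both cases put $w_t:=\psi_t(w)$ and,
for large $n$,
\[
t_n:=\Re(H(z_n)-H(w))=n+\frac12\log\frac1{|v(z_n)|}+\text{const}+o(1).
\]
Then $|H(w_{t_n})-H(z_n)|=o(d_n)$, and so $k(z_n,w_{t_n})\to0$.
Lemma~\ref{Lem:v} gives $n\le t_n\le n+\frac12\log n+C$ for large $n$. It
also gives $|\ell(z_{n+1})-\ell(z_n)|\le C\eps_q(z_n)W(z_n)\to0$, whence
$t_{n+1}-t_n\to1$.

(iii) We prove \eqref{Eq:ratio}. The trajectory has bounded hyperbolic
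speed. Hence, for large $t$, the point $w_t$ lies within bounded distance of
a point $z_m$, where $m/t\to1$. Therefore
\[
\Big|\frac d{dt}\ell(w_t)\Big|\le\eps_q(w_t)W(w_t)\le1
\]
for large $t$. For $n\le t\le t_n$ this yields
\[
|v(w_t)|\le e^{t_n-n}|v(w_{t_n})|\le C|v(z_n)|^{1/2}.
\]
Since $\frac d{dt}\log w_t=v(w_t)$, we obtain
\[
|\log w_{t_n}-\log w_n|\le C|v(z_n)|^{1/2}\log\frac1{|v(z_n)|}\to0 .
\]
Also $|z_n-w_{t_n}|=o(y_n)$, so $z_n/w_n\to1$. This is \eqref{Eq:ratio},
because $\tau-T^{-1}(\zeta)=2i\tau/(\zeta+i)$. Thus (4) holds.

(iv) Along a non-tangential subsequence, $z_n/w_n\to1$ means
$|z_n-w_n|=o(y_n)$, so $k(z_n,w_n)\to0$. If $k(z_n,z_{n+1})=o(1/\log n)$,
then \eqref{Eq:step}, \eqref{Eq:pq} and the first observation in (iii) give
$\eps_q(w_t)=o(1/\log t)$. Hence
$k(w_n,w_{t_n})\le\frac12(t_n-n)\eps_q(w_n)\to0$. This proves (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
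Let $F$ be given by \eqref{Eq:example}, with $\kappa=0$ or $\kappa=1$, and
keep the notation of Section~\ref{Sec:ex}. Suppose, for a contradiction,
that a trajectory $\tilde w_t$ of some semigroup in $\U$ satisfies
\[
k(z_n,\tilde w_{t_n})\le C,\qquad|t_n-n|\le\theta\log n
\]
for all large $n$, where $0<\theta<1/2$. Fix $\Lambda>1$ with
$\theta(\Lambda+1)/(\Lambda-1)<1/2$.

Since $\tilde w_{t_n}\to\infty$, the semigroup is non-elliptic with
Denjoy-Wolff point $\infty$. So its generator $g$ is a Pick function. Let
$\tilde H$ be the primitive of $1/g$ with $\tilde H(\tilde w_t)=t$, and let
$\varrho$ and $\nu$ be as in Lemma~\ref{Lem:convex}.

(i) We first parametrize the orbit by its real part. For $|u|\le\frac32s^2$,
let $n(u)+1$ be the first index with $x_{n(u)+1}>Le^u$. The first point of
the orbit with modulus at least $2Le^u$ lies in $\mathcal A_j$ and has small
argument. So $n(u)$ exists, and $z_{n(u)},z_{n(u)+1}\in\mathcal A_j$. The
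main terms on the right of \eqref{Eq:time} are non-decreasing in $u$. Hence
\eqref{Eq:time} holds for the pair $n(u)$, $u$. The point
\[
\zeta(u):=Le^u+iy_{n(u)}
\]
satisfies $\Im\zeta(u)\le\Re\zeta(u)$ and $k(\zeta(u),z_{n(u)})\le C$.

(ii) We claim that, uniformly for $-s^2-1\le u\le s^2+s-1$,
\begin{equation}\label{Eq:small}
\varrho(\zeta(u))=o(s^2),\qquad\tilde H(\zeta(u))=t_{n(u)}+o(s^2).
\end{equation}
Let $n:=n(s^2+s)$ and $n':=n+s^2$. By \eqref{Eq:time}, $\log n'\le2s^2$, so
$|t_{n'}-t_n|\le3s^2$. Theorem~\ref{Thm:Abel} gives
$\Phi(z_{n'})-\Phi(z_n)=s^2+O(1)$. On the other hand, for fixed $R$,
Lemma~\ref{Lem:example} gives $y|\Phi'|\le1/\eps_q+\pi/2=O(j)$ on
$B(z_n,R)$. Since $j=o(s^2)$, it follows that $k(z_n,z_{n'})\to\infty$.

Let $t_*:=\min\{t_n,t_{n'}\}$. By (c) of Section~\ref{Sec:semi},
\[
k(z_n,z_{n'})-C\le\frac{3s^2}{2\varrho(\tilde w_{t_*})},
\]
and so $\varrho(\tilde w_{t_*})=o(s^2)$. For $u$ in the stated range,
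\eqref{Eq:time} gives $n-n(u)\ge\mu-C>2s^2$. Hence $t_{n(u)}\le t_*$, and
$\varrho(\tilde w_{t_{n(u)}})=o(s^2)$ by (c) again. Since
$k(\zeta(u),\tilde w_{t_{n(u)}})\le C$ and $\varrho=y|\tilde H'|$,
Lemma~\ref{Lem:Harnack} yields \eqref{Eq:small}.

(iii) Let $X:=Le^{s^2+s-1}$. Lemma~\ref{Lem:convex}(1) and \eqref{Eq:small}
give $\nu((0,X])=o(s^2)$. Let $\tilde H_0$ be as in that lemma. For
$-s^2-1\le u\le s^2+1+\log\Lambda$, put
\begin{gather*}
U(u):=\Re\tilde H_0(Le^u),\qquad
V(u):=\int_{(0,X]}\log\max\{Le^u,t\}\,d\nu(t),\\
Z(u):=\int_{(0,X]}\log\frac{|\zeta(u)-t|}{\max\{Le^u,t\}}\,d\nu(t).
\end{gather*}
The function $V$ is convex, with Lipschitz constant $o(s^2)$. The quotient
in the definition of $Z$ lies between $1-e^{-|u-\log(t/L)|}$ and $2$. So the
integral of $|Z|$ over any interval of length one is $o(s^2)$. By
Lemma~\ref{Lem:convex}(2) and \eqref{Eq:small},
\[
t_{n(u)}=U(u)+V(u)+Z(u)+o(s^2).
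\]
Let $\Delta(u):=t_{n(u)}-n(u)$. Subtracting \eqref{Eq:time}, we find
\begin{equation}\label{Eq:lag}
\Delta(u)+\tfrac12\min\{u,0\}
=U(u)+V(u)-c_j-\mu(u+e^u)+Z(u)+o(s^2).
\end{equation}

(iv) Apply to \eqref{Eq:lag} the operator
\[
\mathcal T\varphi(u):=
\frac{\Lambda\varphi(u)-\varphi(u+\log\Lambda)}{\Lambda-1}.
\]
It annihilates $e^u$, maps affine functions to affine functions, and changes
a Lipschitz function by at most its Lipschitz constant. Moreover,
$\mathcal TU$ is convex by Lemma~\ref{Lem:convex}(3). Hence there is a
convex function $\Psi$ on $[-s^2-1,s^2+1]$ such that
\[
\mathcal T\Delta(u)+\tfrac12\min\{u,0\}=\Psi(u)+\mathcal TZ(u)+o(s^2).
\]
By the integral bound for $Z$, we can choose $u_1\in[-s^2-1,-s^2]$,
$u_2\in[0,1]$ and $u_3\in[s^2,s^2+1]$ at which $\mathcal TZ=o(s^2)$. Our
hypothesis and \eqref{Eq:time} give $|\Delta(u)|\le\theta(2s+\max\{u,0\})$.
Therefore
\begin{gather*}
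\Psi(u_1)=-\tfrac12s^2+o(s^2),\qquad\Psi(u_2)=o(s^2),\\
\Psi(u_3)\le\theta\,\frac{\Lambda+1}{\Lambda-1}\,s^2+o(s^2).
\end{gather*}
By convexity, the slope of $\Psi$ over $[u_1,u_2]$ is at most its slope over
$[u_2,u_3]$. Letting $j\to\infty$, we get
$\frac12\le\theta(\Lambda+1)/(\Lambda-1)$, contrary to the choice of
$\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:appl}]
Up to a translation, $\Omega^*=iH(\U)$ is the Koenigs domain of $(\phi_t)$.
By \cite[Theorem~1.1]{BCDGZ}, the condition in (1) holds if and only if
$\phi_{n_k}(w)$ converges non-tangentially for one, equivalently every,
$w\in\D$. If $f$ is parabolic, \eqref{Eq:ratio} shows that this is
equivalent to the non-tangential convergence of $f^{\circ n_k}(z)$. If $f$
is hyperbolic, so is $\phi_1$, and both sequences converge non-tangentially.
This proves (1).

Every trajectory of a parabolic semigroup satisfies
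$|\phi_t(w)-\tau|\le C/\sqrt t$ \cite[Theorem~1]{Be}. So the first estimate
in (2) follows from \eqref{Eq:ratio} if $f$ is parabolic. If $f$ is
hyperbolic, it follows from $y_n\ge\lambda^ny_0$. The second estimate
follows from the first, because $k_\D(0,\zeta)\ge-\frac12\log|\tau-\zeta|$
for $\zeta\in\D$.
\end{proof}

\end{document}
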